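\documentclass[10pt,a4paper]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\pf}{{\bf\noindent Proof: }}

\begin{document}
\title{{\bf Hall and Sylow subloops of finite automorphic loops}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper proves P.~Hall's theorem for automorphic loops: a finite solvable automorphic loop has Hall $\pi$-subloops for every set of primes $\pi$, they are conjugate under inner mappings, and every $\pi$-subloop lies in one of them. We also prove Sylow's theorems, for $p=2$ in all finite automorphic loops, and for odd $p$ in those whose composition factors are groups. The latter class includes all automorphic loops of odd order, and no finite automorphic loop outside it is known. Whether one exists is a separate question, which we do not consider; for odd $p$ we prove nothing about such a loop.

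Automorphic loops were introduced by Bruck and Paige \cite{BP}. The Sylow and Hall problems for them were left open by Kinyon, Kunen, Phillips and Vojt\v{e}chovsk\'y \cite{KKPV}, who showed that automorphic loops of odd order are solvable and satisfy the theorems of Lagrange and Cauchy. As far as we know, the two problems have been solved only for commutative loops. That case was posed in \cite{GKN}, and follows from the work of Greer \cite{Gr} and the decomposition theorem of \cite{JKV}. The approach to odd order in these papers is that of Glauberman \cite{Gl}, and uses an associated Bruck loop. The Bruck loop has Hall subloops, but it was not known in general whether they are closed under the original multiplication. For even order it is not defined.

Our approach shares its use of a conjugacy class with the paper of Etingof, Guralnick and Soloviev \cite{EGS} on set-theoretical solutions of the Yang-Baxter equation. They pass to the derived solution, view it as a conjugacy class, obtain an affine structure from the group generated by a class of prime power size, and then recover the original operation from that structure. We work with the conjugacy class of the inversion map of a loop. This makes the cosets of an abelian minimal normal subloop into affine spaces. The main new ingredient is a linear identity for the action of the loop on their translations (Lemma \ref{identity}).

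Section 2 contains the background and the affine structure. Hall's theorem is proved in Section 3 and Sylow's theorems in Section 4. The appendix proves a structure theorem needed in Section 4 for nonsolvable loops.

\section{Automorphic loops and their derived solutions}

\subsection{Automorphic loops}

A loop is a set $Q$ with a multiplication and a unit $1$, such that the maps $L_x(y)=xy$ and $R_x(y)=yx$ are bijective. All our loops are {\it finite}, and maps act on the left. Throughout, $G$ is the group generated by all $L_x,R_x$, and $H$ is the stabilizer of $1$ in $G$. The elements of $H$ are called inner mappings. Two subloops are conjugate if an inner mapping takes one to the other.

We use the following standard facts \cite{Br}. Normal subloops are the $H$-invariant subloops, or equivalently the blocks of $G$ containing $1$. In particular, the orbit of $1$ under a nontrivial normal subgroup of $G$ is a nontrivial normal subloop. If $N$ is normal and $B$ is a subloop, then $BN$ is a subloop and $BN/N\cong B/(B\cap N)$. Inner mappings of a subloop extend to inner mappings of $Q$, and those of a quotient lift to inner mappings of $Q$.

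\begin{definition}
A loop is automorphic if all its inner mappings are automorphisms.
\end{definition}

From now on $Q$ is automorphic. Then the fixed points of any $h\in H$ form a subloop. Also $hL_xh^{-1}=L_{h(x)}$ and $hR_xh^{-1}=R_{h(x)}$, so an inner mapping which fixes $x$ commutes with $L_x$ and $R_x$.

\begin{theorem}\label{known}
(i) \cite{BP} Subloops and quotients of $Q$ are automorphic. Each $x\in Q$ generates a cyclic group, and the maps $L_{x^i},R_{x^j}$ commute with one another.

(ii) \cite{JKNV} One has $(xy)^{-1}=y^{-1}x^{-1}$.

(iii) \cite[Section 7]{KKPV} A minimal normal subloop of $Q$ is a direct product of isomorphic simple loops.

(iv) \cite{GKN} The order of $Q$ is a power of $2$ if and only if the order of each element is a power of $2$.
\end{theorem}

\begin{definition}
A loop is solvable if it has a subnormal series whose factors are abelian groups. We call it polyassociative if it has a subnormal series whose factors are groups, i.e. if its composition factors are groups.
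\end{definition}

Both classes are closed under subloops, quotients and extensions. In a polyassociative loop the order of a subloop divides the order of the loop. This follows by induction from $|B|=|B\cap N|\,|BN/N|$, and will be used without comment.

\begin{definition}
Let $\pi$ be a set of primes. A $\pi$-loop is a loop whose order has all its prime divisors in $\pi$. A Hall $\pi$-subloop of $Q$ is a subloop whose order is the $\pi$-part of $|Q|$. For $\pi=\{p\}$ it is called a Sylow $p$-subloop.
\end{definition}

For the standard results on finite groups used below we refer to \cite{KS}.

\subsection{The derived solution}

Let $J(x)=x^{-1}$. By Theorem \ref{known}(ii), $JL_xJ=R_{x^{-1}}$, so $J$ normalizes $G$. Put $\Gh=G\langle J\rangle$. The stabilizer of $1$ in $\Gh$ is $H\langle J\rangle$, and it centralizes $J$. Hence we may define $J_x=gJg^{-1}$, where $g\in\Gh$ is any element with $g(1)=x$. Then
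\begin{equation}\label{equiv}
gJ_xg^{-1}=J_{g(x)}\qquad (g\in\Gh,\ x\in Q).
\end{equation}
Thus $(x,y)\mapsto (J_x(y),x)$ is a derived solution of the Yang-Baxter equation in the sense of \cite{EGS}. It is the core of $Q$ studied in \cite[Section 3]{KKPV}. The conjugacy class of $J$ was also used in \cite{GKN}, and the formulas in the next paragraph appear in these two papers.

Put $P_x=J_xJ=L_xR_{x^{-1}}^{-1}\in G$. This element commutes with $L_x$ and $R_x$, and is inverted by $J$. Conjugating $J$ repeatedly by $L_x$, we get
\begin{equation}\label{powers}
J_{x^k}=P_x^kJ,\qquad P_{x^k}=P_x^k.
\end{equation}
Also $J_x(1)=P_x(1)=x^2$, and
\begin{equation}\label{product}
J_{yu}J_y=L_yP_uL_y^{-1}.
\end{equation}
The maps $J_x$ are compatible with passing to quotients and to subloops containing $x$.

By (\ref{equiv}) the fibres of the map $x\mapsto J_x$ are blocks. So
$$
Q_0=\{x\in Q\mid J_x=J\}
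$$
is a normal subloop, and this map is injective when $Q_0=1$. For $x\in Q_0$ we have $x^2=P_x(1)=1$. Hence $Q_0$ is a $2$-loop by Theorem \ref{known}(iv).

For a subloop $B$ and a normal subloop $N$ define subgroups of $G$ by
$$
D(B)=\langle P_x\mid x\in B\rangle=\langle J_xJ_y\mid x,y\in B\rangle,\qquad
D_N=\langle J_xJ_y\mid xN=yN\rangle .
$$
The group $D_N$ is normal in $\Gh$, acts trivially on $Q/N$, and is the normal closure of $D(N)$ in $G$. Two further consequences of (\ref{equiv}) will be used. The kernel of the action of $D(B)$ on $B$ is central in $D(B)$. If $K$ is the kernel of the action of $G$ on $Q/N$, then $D(N)$ is normal in $K$.

\begin{lemma}\label{pigroup}
(i) If $B$ is a polyassociative $\pi$-subloop of $Q$, then $D(B)$ is a $\pi$-group. If $B$ is also normal, then $D_B$ is a $\pi$-group.

(ii) If $N$ is normal and $Q/N$ is a polyassociative $\pi$-loop, then $D(Q)/D_N$ is a $\pi$-group.
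\end{lemma}

\pf By the Schur-Zassenhaus theorem, a finite central extension of a $\pi$-group is the direct product of a $\pi$-group and a $\pi'$-group. If it is generated by $\pi$-elements, it is therefore a $\pi$-group. Call a loop $F$ good if the group $D(F)$, computed in $F$ itself, is a $\pi$-group.

Statement (i) holds when $B$ is good. Indeed, $D(B)$ is then a central extension of a $\pi$-group, and its generators $P_x$ are $\pi$-elements by (\ref{powers}). If $B$ is normal and $K$ is the kernel of $G$ on $Q/B$, then $D(B)\le O_\pi(K)$, and so $D_B\le O_\pi(K)$.

Statement (ii) holds when $Q/N$ is good. Indeed, an element of $D(Q)$ acting trivially on $Q/N$ commutes with each $J_x$ modulo $D_N$. So $D(Q)/D_N$ is a central extension of $D(Q/N)$. The images of the $P_x$ are $\pi$-elements by (\ref{powers}).

It remains to see that a polyassociative $\pi$-loop $F$ is good. If $F$ is a group, then $D(F)$ is a section of $F\times F$. Otherwise $F$ has a proper nontrivial normal subloop $N$. By induction $N$ and $F/N$ are good, so $D_N$ and $D(F)/D_N$ are $\pi$-groups. $\blacksquare$

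\medskip
{\bf\noindent Remark.} If $N$ is normal of order $r^n$, with $r$ prime, then $\{J_x\mid x\in N\}$ is a conjugacy class of $r$-power size in $K\langle J\rangle$. By the appendix of \cite{EGS}, a group generated by such a class is abelian modulo its largest normal $r$-subgroup. Lemma \ref{pigroup} gives a similar conclusion in our setting. For odd order, compare \cite{Gl}.

\subsection{The affine structure}

In this subsection we assume that $Q_0=1$, and that $N$ is a minimal normal subloop of $Q$ which is an elementary abelian $r$-group. Put $W=D_N$, and let $W_x$ be the stabilizer of $x\in Q$ in $W$.

\begin{lemma}\label{affine}
(i) $W$ is an elementary abelian $r$-group and a minimal normal subgroup of $\Gh$. Its orbits are the cosets of $N$.

(ii) $W_x=C_W(J_x)$, and this group fixes $xN$ pointwise.
\end{lemma}

\pf The group $W$ is nontrivial since $Q_0=1$, and it is an $r$-group by Lemma \ref{pigroup}. Let $W'$ be a minimal normal subgroup of $\Gh$ contained in $W$. It is elementary abelian. Its orbit through $1$ is a nontrivial normal subloop contained in $N$, hence equals $N$. So its orbits are the cosets of $N$. The generators of $W$ therefore have the form $J_{w(x)}J_x=wJ_xw^{-1}J_x$ with $w\in W'$, and $W=W'$.

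The equality in (ii) follows from (\ref{equiv}) and the injectivity of $x\mapsto J_x$. The last assertion holds because $W$ is abelian and transitive on $xN$. $\blacksquare$

\medskip
We write $W$ additively, and denote the conjugate $gwg^{-1}$ by $g\cdot w$. Note that $W_1\le H$ consists of automorphisms of $Q$.

\begin{lemma}\label{identity}
Suppose that the order $m$ of $yN$ in $Q/N$ is prime to $r$. Then for all $\sigma\in W_1$,
$$
\sigma+J_y\cdot\sigma=L_y\cdot\sigma+R_y\cdot\sigma .
$$
\end{lemma}

\pf Consider the endomorphism $\Theta=1+P_y-L_y-R_y$ of $W$. It commutes with $P_y$. Since $P_y\cdot\sigma=J_y\cdot\sigma$, we have to show that $\Theta\sigma=0$.

The elements $L_y\cdot\sigma$ and $R_y\cdot\sigma$ fix $y$. So does $\sigma+J_y\cdot\sigma$, as it commutes with $J_y$. Thus $\Theta\sigma\in W_y$.

Next, put $u=\sigma-L_y\cdot\sigma$. Since $\sigma$ is an automorphism, $L_{\sigma(y)}=\sigma L_y\sigma^{-1}=uL_y$. Hence
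$$
u(y^2)=\sigma(y)\,y=R_y\sigma(y)=(R_y\cdot\sigma)(y^2).
$$
So $u-R_y\cdot\sigma$ fixes $y^2$. The element $P_y\cdot\sigma$ fixes $P_y(1)=y^2$ as well. Thus $\Theta\sigma\in W_{y^2}$.

It follows that $\Theta\sigma$ commutes with $J_{y^2}J_y=P_y$. Now $P_y^m=P_{y^m}$ lies in $W$, and so acts trivially on $W$. Therefore $e=\frac1m\sum_{i=0}^{m-1}P_y^i$ is a projection of $W$ onto $C_W(P_y)$. It commutes with $\Theta$ and with $J$, and $\Theta\sigma=e\Theta\sigma=\Theta e\sigma$.

The element $e\sigma$ commutes with $J$ and $P_y$, hence with $J_y$. By Lemma \ref{affine}(ii) it is an inner mapping fixing $y$. So it commutes with $L_y$ and $R_y$, and $\Theta e\sigma=0$. $\blacksquare$

\begin{lemma}\label{rigid}
Suppose that all elements of $Q/N$ have order prime to $r$. Let $M\supset N$ be a normal subloop of $Q$. If $\sigma\in W$ fixes $M$ pointwise, then $\sigma$ commutes with $D_M$.
\end{lemma}

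\pf For a coset $X$ of $M$, let $U_X$ be the pointwise stabilizer of $X$ in $W$. Let $y\in X$ and $\sigma\in U_M$. Since $L_yM=R_yM=X$, both $L_y\cdot\sigma$ and $R_y\cdot\sigma$ lie in $U_X$. By Lemma \ref{identity}, $J_y\cdot\sigma\in-\sigma+U_X$. Also $J_y$ centralizes $U_X$.

So $J_y$ preserves $U_M+U_X$, and acts as $1$ on $U_X$ and as $-1$ on the quotient by $U_X$. For $y,y'\in X$ the element $J_yJ_{y'}$ is therefore unipotent on $U_M+U_X$. By (\ref{powers}) and (\ref{product}) it acts on $W$ with order prime to $r$. Hence it centralizes $U_M$. These elements generate $D_M$ as $X$ varies. $\blacksquare$

\section{Hall subloops}

\begin{theorem}(Main Theorem)\label{main}
Let $Q$ be a finite solvable automorphic loop and $\pi$ a set of primes. Then

(i) $Q$ has a Hall $\pi$-subloop;

(ii) any two Hall $\pi$-subloops of $Q$ are conjugate;

(iii) every $\pi$-subloop of $Q$ is contained in a Hall $\pi$-subloop.

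\noindent More generally, (i)--(iii) hold for a polyassociative automorphic loop $Q$ which has a solvable normal subloop $R$ such that $Q/R$ is a $\pi$-loop.
\end{theorem}

We prove the general statement by induction on $|Q|$. Its hypothesis passes to subloops and quotients, and we may assume $R\ne1$. Let $N\subset R$ be a minimal normal subloop of $Q$. By Theorem \ref{known}(iii) it is an elementary abelian $r$-group for some prime $r$. Steps 1--5 prove (i) and (ii). Steps 1 and 6 are the usual reductions from the proof for groups.

\medskip
{\bf\noindent Step 1. Reductions.}
A normal $\pi$-subloop $A$ lies in every Hall $\pi$-subloop $B$, since $BA$ is a $\pi$-subloop. So if $A\neq1$, we can pass to $Q/A$. Assume then that $Q$ has no nontrivial normal $\pi$-subloop. It follows that $r\notin\pi$, and that
\begin{equation}\label{nopi}
G\mbox{ has no nontrivial normal $\pi$-subgroup.}
\end{equation}

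Let $Q_1/N$ be a Hall $\pi$-subloop of $Q/N$. Any Hall $\pi$-subloop of $Q$ maps onto a Hall $\pi$-subloop of $Q/N$, so it is conjugate to a subloop of $Q_1$. If $Q_1\ne Q$, we finish by induction. So we assume that $Q/N$ is a $\pi$-loop, and we may assume that it is nontrivial. The Hall $\pi$-subloops are now the subloops which are transversals to the cosets of $N$.

We claim that $Q_0=1$. Otherwise $2\notin\pi$, so $|Q/N|$ is odd and $Q_0=N$. Then $D_N=1$, and $D(Q)=1$ by Lemma \ref{pigroup}(ii) and (\ref{nopi}). This means that $Q=Q_0=N$, a contradiction. Thus the results of Section 2.3 apply to $W=D_N$.

\medskip
{\bf\noindent Step 2. The sets $B(S)$.}
Let $M/N$ be a minimal normal subloop of $Q/N$. By Lemma \ref{pigroup}(ii), $D_M/W$ is a $\pi$-group. By the Schur-Zassenhaus theorem, $W$ has a complement $S$ in $D_M$, and all such complements are conjugate under $W$. Hence $\Gh=W N_{\Gh}(S)$. The loop $M$ contains a $\pi$-element $a\ne1$, and $P_a$ is a nontrivial $\pi$-element of $D_M$. So $S\ne1$.

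Let $Z\ne1$ be a characteristic subgroup of $S$. Then $C_W(Z)$ is normal in $\Gh$. It is not $W$, since otherwise $Z$ would be normal in $\Gh$, contrary to (\ref{nopi}). By Lemma \ref{affine}(i),
\begin{equation}\label{free}
C_W(Z)=0 .
\end{equation}
In particular $N_W(S)=C_W(S)=0$, so $N_{\Gh}(S)$ is a complement to $W$ in $\Gh$. By Lemma \ref{rigid},
\begin{equation}\label{norigid}
\mbox{no nonzero element of $W$ fixes $M$ pointwise.}
\end{equation}

Define
$$
B(S)=\{x\in Q\mid J_x\mbox{ normalizes }S\}.
$$
If $x,y\in B(S)$ lie in the same coset of $N$, then $J_xJ_y\in N_W(S)$, so $x=y$. We have $gB(S)=B(gSg^{-1})$ for $g\in\Gh$. Thus $\Gh$ permutes the sets $B(S)$, and $W$ is transitive on them. The group $N_{\Gh}(S)$ preserves $B(S)$ and is transitive on the cosets of $N$. So the sets $B(S)$ are transversals, provided one of them is nonempty.

\medskip
{\bf\noindent Step 3. The choice of $S$.}
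We show that there are a complement $S$ and a subset $Y$ of $B=B(S)$ such that

(a) $1\in B$, and $xy\in B$ for all $x,y\in Y$;

(b) no nonzero element of $W_1$ fixes $Y$ pointwise.

First note that if $r$ is odd, then every $\pi$-subloop $A$ of $Q$ lies in some $B(S)$. Indeed, $\Gamma=D(A)\langle J\rangle$ has order prime to $r$ by Lemma \ref{pigroup}(i). Both $\Gamma$ and $W\Gamma\cap N_{\Gh}(S)$ are complements to $W$ in $W\Gamma$, so they are conjugate. Hence $\Gamma$, which contains $J_a$ for all $a\in A$, normalizes a conjugate of $S$.

{\it Case 1: $M\ne Q$, or $Q/N$ has prime order.} Then $M$ has a Hall $\pi$-subloop $A$. For $M\ne Q$ this holds by induction, and otherwise $A$ is generated by a power of an element outside $N$. We claim that $A\subset B(S)$ for some $S$.

Only $r=2$ remains to be considered. An element of $C_W(D(A))$ which commutes with $J$ commutes with all $J_a$, $a\in A$. It fixes $AN=M$ pointwise, so it is zero by (\ref{norigid}). An involution acting on a nontrivial $2$-group has a nontrivial fixed point, so $C_W(D(A))=0$. The $\pi$-group $D(A)$ lies in some complement $S$. If it also lies in $wSw^{-1}$, with $w\in W$, then for $d\in D(A)$ the elements $d$ and $w^{-1}dw$ of $S$ are congruent modulo $W$, hence equal. This forces $w=0$. So $S$ is unique, and $J$, which normalizes $D(A)$, normalizes $S$. Then so does each $J_a=P_aJ$, as claimed.

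Take $Y=A$. Property (a) is clear, and (b) follows from (\ref{norigid}) and Lemma \ref{affine}(ii).

{\it Case 2: $Q/N$ is a nonabelian simple group.} This case does not occur for solvable $Q$. By the Feit-Thompson theorem $|Q/N|$ is even, so $r$ is odd. Choose $S$ with $1\in B=B(S)$. Let $Y$ consist of the elements of $B$ which map to involutions of $Q/N$. Then $Y\cup N$ generates $Q$, which gives (b).

Two elements $x,y\in Y$ generate a dihedral, hence proper, subgroup modulo $N$. By induction its preimage has a Hall $\pi$-subloop $A$. As noted above, $A\subset wB$ for some $w\in W$. The transversals $B$ and $wB$ both contain $1$, so $w\in W_1$. Thus $w^{-1}A$ is a subloop contained in $B$. It meets $xN$ and $yN$, so it contains $x$ and $y$. This gives (a).

\medskip
{\bf\noindent Step 4. $B$ is a subloop.}
By Step 2, for each $x\in B$ there are $s_x,t_x\in W$ with
$$
L_xB=s_xB,\qquad R_xB=t_xB .
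$$
The map $s_x$ is trivial on a coset of $N$ if the transversals $B$ and $L_xB$ meet this coset in the same point. Otherwise it has no fixed point in this coset. The same holds for $t_x$ and $R_xB$.

Since $J_x$ preserves $B$, we have $x^2=J_x(1)\in B$. So $x$ and $x^2$ lie in $B\cap L_xB\cap R_xB$, and are fixed by $s_x$ and $t_x$. Therefore $s_x$ and $t_x$ commute with $J_xJ_{x^2}J_x=J$. They lie in $W_1$, so they are automorphisms of $Q$ fixing $x$.

For $x,y\in B$ the product $xy$ lies in $L_xB\cap R_yB$. Hence $xy\in B$ is equivalent to $s_x(xy)=xy$, and also to $t_y(xy)=xy$. Cancelling, we obtain
\begin{equation}\label{swap}
s_x(y)=y\iff xy\in B\iff t_y(x)=x .
\end{equation}
Let $x\in Y$. By (a) and (\ref{swap}), $s_x$ fixes $Y$ pointwise, so $s_x=0$ by (b). Applying (\ref{swap}) again, we see that $t_y$ fixes $Y$ pointwise for every $y\in B$. So $t_y=0$, i.e. $By=B$. Thus $B$ is a subloop, and (i) is proved.

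\medskip
{\bf\noindent Step 5. Conjugacy.}
Let $B'$ be any Hall $\pi$-subloop. The group $D(B')$ is a $\pi$-group. Since $J_x$ modulo $W$ depends only on $xN$, we have $D(Q)=W D(B')$. Hence $S'=D(B')\cap D_M$ is a complement to $W$ in $D_M$. It is normalized by all $J_x$ with $x\in B'$. So $B'=B(S')=wB$ for some $w\in W$, and $w\in W_1\le H$ because both transversals contain $1$. This proves (ii).

A nonzero element of $W$ cannot preserve a transversal. So in the situation reached in Step 1, the number of Hall $\pi$-subloops is $|W_1|$.

\medskip
{\bf\noindent Step 6. Containment.}
We drop the extra assumptions of Step 1. Let $A$ be a $\pi$-subloop. By induction $AN/N$ lies in a Hall $\pi$-subloop $Q_1/N$ of $Q/N$. If $r\in\pi$, then $Q_1$ is a Hall $\pi$-subloop of $Q$. Otherwise let $B$ be a Hall $\pi$-subloop of $Q_1$. It is a transversal to $N$ in $Q_1$, so $B\cap AN$ and $A$ are Hall $\pi$-subloops of $AN$. By (ii), an inner mapping of $AN$ takes the first to the second. If $h\in H$ extends it, then $A\subset h(B)$. $\blacksquare$

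\section{Sylow subloops}

\begin{theorem}\label{sylow}
Let $Q$ be a finite automorphic loop and $p$ a prime. If $p$ is odd, assume that $Q$ is polyassociative. Then $Q$ has Sylow $p$-subloops, they are all conjugate, and every $p$-subloop lies in one of them. Their number $n_p(Q)$ is congruent to $\pm1$ modulo $p$.
\end{theorem}

{\bf\noindent Example.} The sign $-1$ occurs. There is a nonassociative automorphic loop of order $15$ \cite{Dr}. It has no element of order $15$, so $1+2n_3+4n_5=15$. The theorem forces $n_5=1$, and hence $n_3=5$.

\medskip
We begin with $p=2$.

\begin{lemma}\label{two}
Let $X\subset Q$ contain $1$, and suppose that $\Gamma=\langle J_x\mid x\in X\rangle$ is a $2$-group. Then $X$ lies in a $2$-subloop.
\end{lemma}

\pf We use induction on $|Q|$. If $Q_0\neq1$, apply the lemma to the image of $X$ in $Q/Q_0$ and take the preimage. So let $Q_0=1$. We may assume that $X\ne\{1\}$, and that $X$ contains every $x$ with $J_x\in\Gamma$. Then $\Gamma$ preserves $X$.

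Let $Z_0=1,Z_1,\dots$ be the upper central series of $\Gamma$. Take the least $i$ such that $Z_i$ contains an element $z=J_uJ_v$ with $u\ne v$ in $X$. Then $z\neq1$, so $i\ge1$. For $x\in X$ we have
$$
J_{z(x)}J_x=zJ_xz^{-1}J_x\in Z_{i-1},
$$
so $z(x)=x$. Thus $z$ is a nontrivial inner mapping, and its fixed points form a proper subloop containing $X$. The induction hypothesis applies to this subloop. $\blacksquare$

\medskip
{\bf\noindent Proof of Theorem \ref{sylow} for $p=2$.}
For a Sylow $2$-subgroup $\Sigma$ of $\Gh$ put $X(\Sigma)=\{x\mid J_x\in\Sigma\}$. These sets form a single $\Gh$-orbit. Their number $b$ is odd, since $\Sigma$ preserves $X(\Sigma)$.

Let $A$ be a $2$-subloop and $\Gamma=\langle J_x\mid x\in A\rangle$. By (\ref{powers}), (\ref{product}) and Theorem \ref{known}(iv), any two of the generators $J_x$ generate a $2$-group. The set of these generators is invariant under conjugation in $\Gamma$. So they lie in $O_2(\Gamma)$ by the Baer-Suzuki theorem (this argument is taken from \cite{GKN}). Hence $A\subset X(\Sigma)$ for some $\Sigma$.

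Conversely, if $1\in X(\Sigma)$, then $X(\Sigma)$ lies in a $2$-subloop by Lemma \ref{two}. All the sets $X(\Sigma)$ have the same size. It follows that those containing $1$ are exactly the maximal $2$-subloops.

Let $B$ and $B'=gB$ be two of them. As $JB=B$, we may take $g\in G$. Then $x=g^{-1}(1)\in B$, and $gL_x$ is an inner mapping taking $B$ to $B'$. So the maximal $2$-subloops form one $H$-orbit. Their number $k$ is odd, because $\Sigma$ can be chosen to contain both $J$ and a Sylow $2$-subgroup of $H$.

Each point of $Q$ lies in exactly $k$ of the sets $X(\Sigma)$. Therefore $b|B|=k|Q|$, and $|B|$ is the $2$-part of $|Q|$. $\blacksquare$

\medskip
{\bf\noindent Proof of Theorem \ref{sylow} for odd $p$.}
First let $Q$ be solvable. By Theorem \ref{main} only the congruence needs proof. We follow Step 1 with $\pi=\{p\}$. Factoring out a normal $p$-subloop does not change $n_p$. In the second reduction, $n_p(Q)=n_p(Q/N)\,n_p(Q_1)$. So by induction we may assume that we are in the situation of Steps 2--5. There $n_p(Q)=|W_1|=|C_W(J)|$, and $S$ is a $p$-group normalized by $J$.

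Write the center of $S$ as $Z=Z^+\times Z^-$, where $J$ centralizes $Z^+$ and inverts $Z^-$. Then $W=W'\oplus W''$, where $W'=[W,Z^-]$ and $W''=C_W(Z^-)$ are invariant under $Z\langle J\rangle$.

Over the algebraic closure of ${\mathbb F}_r$, the map $J$ interchanges the weight spaces of $Z^-$ on $W'$ in pairs $\chi\ne\chi^{-1}$. So $|C_{W'}(J)|^2=|W'|$. This number is $1$ modulo $p$, since $Z^-$ has no nonzero fixed point on $W'$. By (\ref{free}), $Z^+$ has no nonzero fixed point on $C_{W''}(J)$, so $|C_{W''}(J)|\equiv1\pmod p$. Hence $n_p(Q)\equiv\pm1\pmod p$.

Now let $Q$ be polyassociative. By Theorem \ref{radical} of the appendix, it has a solvable normal subloop $R$ such that $Q/R$ is a group. The preimages of the Sylow $p$-subgroups of $Q/R$ are solvable and conjugate, and their number is $1$ modulo $p$. Their Sylow $p$-subloops are Sylow $p$-subloops of $Q$. Every $p$-subloop of $Q$ lies in one of these preimages. A Sylow $p$-subloop lies in exactly one, as it maps onto a Sylow subgroup of $Q/R$. So all the assertions follow from the solvable case. $\blacksquare$

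\medskip
{\bf\noindent Remark.} The last paragraph applies equally to the preimages of Hall $\pi$-subgroups, by the general form of Theorem \ref{main}. So for polyassociative $Q$, the map $B\mapsto BR/R$ induces a bijection between the conjugacy classes of Hall $\pi$-subloops of $Q$ and those of Hall $\pi$-subgroups of $Q/R$. In particular, the Schur-Zassenhaus theorem holds in $Q$: a normal subloop whose order and index are coprime has a complement, and all its complements are conjugate.

\section{Appendix: automorphic loops whose composition factors are groups}

Here we prove the structure theorem used in Section 4.

\begin{theorem}\label{radical}
A polyassociative automorphic loop $Q$ has a solvable normal subloop $R$ such that $Q/R$ is a group.
\end{theorem}

In the next two lemmas $N$ is a normal subloop of $Q$ which is a direct product of nonabelian simple groups, and $K$ is the kernel of the action of $G$ on $Q/N$. We write $h_x=R_x^{-1}L_x\in H$. Thus $h_x(y)=y$ if and only if $xy=yx$.

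\begin{lemma}\label{faithful}
$K$ acts faithfully on each coset of $N$.
\end{lemma}

\pf Let $\lambda(N)$ and $\rho(N)$ be the left and right regular representations of the group $N$. They are interchanged by $J$, and $\lambda(N)\times\rho(N)$ has trivial centralizer in the symmetric group of $N$. The group $D(N)$ is normal in $K$. So it induces on $N$ a normal subgroup of $\lambda(N)\times\rho(N)$. This subgroup contains all the maps $u\mapsto nun$, hence is the whole product.

The kernel of $D(N)$ on $N$ is central. Therefore the commutator subgroup $D(N)'$ is a product of components (quasisimple subnormal subgroups) of $G$. Let $V\le K$ be its normal closure in $G$; it is normalized by $J$. Distinct components commute, so the components of $V$ outside $D(N)'$ act trivially on $N$. Thus $V$ induces $\lambda(N)\times\rho(N)$ on $N$. The center of $V$ acts trivially on $N$ and is normal in $G$, so it is trivial. Hence $V$ is a direct product of simple groups, which we call its factors.

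A factor which is trivial on $N$ lies in $H$ and is centralized by $J$. Any other factor is moved by $J$. An element of $V$ which commutes with $J$ acts on $N$ as an inner automorphism, so it fixes $1$. Conjugating, we get for every $y\in Q$:

(a) $J_y$ centralizes each factor which it normalizes;

(b) $C_V(J_y)$ fixes $y$.

Suppose that some factor $C$ acts trivially on $N$. Choose a coset $X$ of $N$ on which it acts nontrivially, and let $x\in X$. Let $C_i=P_x^iCP_x^{-i}$, $i\in{\mathbb Z}/m$, be the distinct conjugates of $C$ under $\langle P_x\rangle$. They do not depend on $x\in X$. Indeed, $V$ is transitive on $X$, so $P_x$ is constant modulo $V$. The maps $J$ and $J_x$ act on the indices by $i\mapsto-i$ and $i\mapsto1-i$.

By (a), $J_{x^m}=P_x^mJ$ centralizes $C$, and hence so does $P_x^m$. So for $c\in C$ the element
$$
\hat c=\prod_{i\in{\mathbb Z}/m}P_x^icP_x^{-i}
$$
is well defined, and commutes with $J$ and $J_x$. By (b) it is an inner mapping fixing $x$. Therefore it commutes with $L_x$ and $R_x$.

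It follows that $L_x$ permutes the $C_i$. As it commutes with $P_x$, it acts by a shift $i\mapsto i+j$. The relation $L_xJL_x^{-1}=J_x$ gives $2j=1$ in ${\mathbb Z}/m$, which determines $j$. The same argument shows that $R_x$ acts by the same shift. So $h_x$ normalizes each $C_i$. Since it commutes with all the $\hat c$, it centralizes each $C_i$.

The factor $C_{-j}=L_x^{-1}CL_x$ acts nontrivially on $N$, as a factor of $\lambda(N)$ or $\rho(N)$. Let $n\ne1$ lie in its orbit through $1$. Then $h_x(n)=n$ for all $x\in X$. So the automorphism $h_n$ fixes $X=xN$ pointwise, and hence fixes $N$ pointwise. But then $n$ is central in $N$, a contradiction.

Thus $V$ is faithful on $N$. An element of $K$ which is trivial on $N$ must then centralize $V$. On every coset $V$ induces a group with trivial centralizer, so this element is $1$. Hence $K$ is faithful on $N$ and, being normal in $G$, on every coset. $\blacksquare$

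\begin{lemma}\label{hom}
The map $x\mapsto h_x|_N$ is a homomorphism from $Q$ to the group ${\rm Aut}(N)$, and it is injective on $N$.
\end{lemma}

\pf Let $n,u\in N$ and $x,y\in Q$. The elements $R_uR_n$ and $R_{nu}$ of $K$ agree on $N$. By Lemma \ref{faithful} they are equal, so $(xn)u=x(nu)$. This says that $L_x^{-1}R_uL_x\in K$ agrees with $R_u$ on $N$. So these are equal too, and
$$
(xy)u=x(yu).
$$
Using $xn=h_x(n)x$, we get $x(nu)=(h_x(n)x)u=h_x(n)(xu)$. Thus $L_xL_nL_x^{-1}$ and $L_{h_x(n)}$ agree on $xN$. They lie in $K$, so they are equal, and
$$
x(ny)=h_x(n)(xy).
$$
Combining the two displayed identities,
$$
(xy)n=x(yn)=x(h_y(n)y)=h_x(h_y(n))\,(xy).
$$
Hence $h_{xy}=h_xh_y$ on $N$. The homomorphism is injective on $N$ because $N$ has trivial center. $\blacksquare$

\medskip
{\bf\noindent Proof of Theorem \ref{radical}.}
Let $R$ be a solvable normal subloop of largest order. Passing to $Q/R$, we may assume that $Q$ has no nontrivial solvable normal subloop. By Theorem \ref{known}(iii), each minimal normal subloop $N$ is then a direct product of nonabelian simple groups. Lemma \ref{hom} gives a homomorphism $Q\to\prod_N{\rm Aut}(N)$ whose kernel contains no minimal normal subloop. So $Q$ embeds in a group. $\blacksquare$

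\end{document}
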